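\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pit}[1]{\medskip\noindent\textit{#1.}}

\title{Nielsen realization on the product of a surface and a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mapping class group of a closed surface $S$ of genus at least two cannot be realized by homeomorphisms of $S$. We prove that it can be realized by homeomorphisms of $S\times S^3$, and of $S\times S^n$ for every odd $n\geq 3$. We also prove that, if $F$ is an even-dimensional sphere or any other compact connected manifold of nonzero Euler characteristic, then in large genus it cannot be realized on any $F$-bundle over $S$.
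\end{abstract}
\maketitle

\section{Introduction}

Let $S_g$ be the closed oriented surface of genus $g\geq 2$, and let $\pi\colon M\to S_g$ be a fiber bundle whose fiber is a compact connected manifold. A \emph{realization} of the mapping class group $\Mod(S_g)$ on $M$ is a homomorphism $\rho\colon\Mod(S_g)\to\Homeo(M)$ such that $\pi\circ\rho([f])$ is homotopic to $f\circ\pi$ for every $f\in\Homeo^+(S_g)$. When the fiber is simply connected, this says that $\rho$ induces the usual outer action on $\pi_1(M)=\pi_1(S_g)$.

The case $M=S_g$ is the Nielsen realization problem for the full mapping class group. It asks whether the passage from homeomorphisms to isotopy classes can be reversed. Up to homotopy, this passage loses nothing: the components of $\Homeo^+(S_g)$ are contractible, and Dickmann--Himes--Nolte--Shapiro \cite{DHNS} recently showed that the complex of actual curves is homotopy equivalent to the complex of their isotopy classes. Even so, there is no realization on $S_g$. This was proved for diffeomorphisms in large genus by Morita \cite{Morita}, and for homeomorphisms by Markovic \cite{Markovic} and Markovic--\v{S}ari\'c \cite{MS}. Chen--Salter \cite{CS} later gave a short proof.

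Our first theorem shows that this obstruction disappears after multiplying by a 3-sphere, but not after multiplying by a 2-sphere.

\begin{theorem}\label{thm:spheres}
Let $n\geq 2$.
\begin{enumerate}
\item If $n$ is odd, then $\Mod(S_g)$ has a realization on $S_g\times S^n$ for every $g\geq 2$.
\item If $n$ is even, then $\Mod(S_g)$ has no realization on $S_g\times S^n$ once $g$ is sufficiently large in terms of $n$.
\end{enumerate}
\end{theorem}

In particular, the whole mapping class group is realized on a closed 5-manifold with fundamental group $\pi_1(S_g)$. The monodromy of every oriented $S_g$-bundle, over any base, is therefore induced by a topologically flat bundle with fiber $S_g\times S^3$.

Each half of Theorem~\ref{thm:spheres} is a special case of a result about general fibers. Write $G=\PSL_2(\R)$, regarded as the group of M\"obius transformations of the unit disk $\D$ and hence as a subgroup of $\Homeo^+(S^1)$. Let $K<G$ be the circle group of rotations. The unit tangent bundle $US_g$ is a principal $K$-bundle over $S_g$.

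\begin{theorem}\label{thm:extend}
Let $F$ be a closed connected smooth manifold with a free smooth action of $K$. Then the action of $G$ on $G\times_K F$ extends to a continuous action of $\Homeo^+(S^1)$.

Consequently, $\Mod(S_g)$ has a realization on the $F$-bundle $US_g\times_K F$ for every $g\geq 2$.
\end{theorem}

A closed manifold with a free circle action has Euler characteristic zero. In large genus, this condition on the fiber is necessary.

\begin{theorem}\label{thm:euler}
Let $F$ be a compact connected topological manifold, possibly with boundary, such that $\chi(F)\neq 0$. There is a number $g_0(F)$ such that, for $g\geq g_0(F)$, the group $\Mod(S_g)$ has no realization on any $F$-bundle over $S_g$.
\end{theorem}

Taking $F$ to be a point recovers Markovic's theorem in large genus. A realization on $S_g\times F$ gives one on $S_g\times F\times F'$, so our results also settle the following cases. If $F$ is a product of spheres of dimension at least two, then $\Mod(S_g)$ is realized on $S_g\times F$ for all large $g$ exactly when $\chi(F)=0$. If $F$ is a closed simply connected manifold of dimension at most four, the same holds exactly when $F=S^3$.

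Some questions are left open. The actions in Theorem~\ref{thm:extend} are by homeomorphisms, and we make no claim about smooth realizations. The proof of Theorem~\ref{thm:euler} uses torsion, so it does not apply to torsion-free subgroups, and it gives a very large value of $g_0(F)$. We also do not decide whether every surface bundle over a surface is itself flat (see \cite{MT}).

\p{Realizations on other manifolds} Cheeger and Gromov observed that $\Mod(S_g)$ is realized on $US_g$ (see \cite{Gromov,Souto}). The reason is that $G$ is the space of positively ordered triples of points of the circle, on which $\Homeo^+(S^1)$ acts. This is the case $F=K$ of Theorem~\ref{thm:extend}, and it is the starting point of our construction. In the other direction, Al Beaini--Chen--Tshishiku \cite{ACT} ruled out realizations on many circle bundles. These include $S_g\times S^1$ for infinitely many $g$, which is why Theorem~\ref{thm:spheres}(1) does not extend to $n=1$.

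The mapping class group also acts on the universal curve over Teichm\"uller space, which is homeomorphic to $S_g\times\R^{6g-6}$. That manifold has the right fundamental group, but it is noncompact and its dimension grows with $g$.

\p{Outline of paper} Section~\ref{sec:stars} contains a balancing result for subdivisions of the circle. In Section~\ref{sec:positive}, we use it to identify $G\times_KF$ with a space of labeled subdivisions, which proves Theorem~\ref{thm:extend} and Theorem~\ref{thm:spheres}(1). Section~\ref{sec:negative} proves Theorem~\ref{thm:euler}, and with it Theorem~\ref{thm:spheres}(2).

\section{Stars, subdivisions, and a balancing proposition}\label{sec:stars}

This section establishes Proposition~\ref{prop:balance}. Roughly, it says that if the arcs of a subdivision of the circle are labeled by unit vectors surrounding the origin, then a M\"obius transformation makes the average label zero, and does so uniquely up to rotation. The statement is in the spirit of the conformal barycenter of Douady--Earle \cite{DE}.

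A \emph{star} is a tuple $c=(c_1,\ldots,c_m)$ of unit vectors in $\mathbb{C}$, listed in counterclockwise order, such that the lines $\R c_j$ are distinct and the convex hull of the $c_j$ contains $0$. It follows that $m\geq3$ and that $0$ lies in the interior of the convex hull. We call $c$ a \emph{$\delta$-star} if any two of the lines $\R c_j$ make an angle of at least $\delta$.

A \emph{subdivision} is a tuple $I=(I_1,\ldots,I_m)$ of closed arcs of positive length that cover $S^1=\partial\D$, have disjoint interiors, and are listed in counterclockwise order. For $y\in\D$, let $\nu_y$ be harmonic measure on $S^1$ as seen from $y$. Thus $\nu_0$ is normalized arc length, and $\nu_y(J)=\nu_0(hJ)$ for every arc $J$ and every $h\in G$ with $h(y)=0$. Set
\[
\Phi_{c,I}(y)=\sum_j\nu_y(I_j)\,c_j
\qquad\text{and}\qquad
a(c,I)=\sum_j c_j\int_{I_j}e^{-i\theta}\,d\theta .
\]

\begin{proposition}\label{prop:balance}
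Let $c$ be a star and $I$ a subdivision, both with $m$ terms.
\begin{enumerate}
\item The map $\Phi_{c,I}$ has exactly one zero $y\in\D$. We write $b(c,I)=(\nu_y(I_1),\ldots,\nu_y(I_m))$.
\item The number $a(c,I)$ is nonzero.
\item Along any smooth path $c(t)$ of $\delta$-stars, $\left|\frac{d}{dt}b(c(t),I)\right|\leq A\,|c'(t)|$, where $A$ depends only on $m$ and $\delta$, and not on $I$.
\end{enumerate}
\end{proposition}

The main input is a version of the Rad\'o--Kneser--Choquet theorem for step functions (see Sheil-Small \cite{SheilSmall}). We include the short proof.

\begin{lemma}\label{lem:rkc}
Let $c_1,\ldots,c_m$, with $m\geq3$, be distinct unit vectors in counterclockwise order, and let $P$ be their convex hull. For every subdivision $I$, the map $\Phi=\Phi_{c,I}$ is an orientation-preserving diffeomorphism from $\D$ onto the interior of $P$.
\end{lemma}

\begin{proof}
We first show that $D\Phi$ is invertible. By M\"obius invariance it suffices to check this at $0$. Let $\ell\colon\mathbb{C}\to\R$ be a nonzero real linear map. Then $\ell\circ\Phi$ is the harmonic extension of the step function $u$ that equals $\ell(c_j)$ on $I_j$. Let $\bar u$ be the mean of $u$. The $c_j$ are the vertices of a convex polygon taken in order, so $u$ is nonconstant and $J=\{u>\bar u\}$ is a nonempty proper arc. Choose a trigonometric polynomial $w$ of degree one that is positive inside $J$ and negative outside its closure. Then $\int(u-\bar u)w>0$. Since $u-\bar u$ has mean zero, the first Fourier coefficient of $u$ is nonzero. This says that $\ell\circ D\Phi(0)\neq0$.

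All of the numbers $\nu_y(I_j)$ are positive, so $\Phi$ takes values in the interior of $P$. As $y$ tends to a point of $S^1$, the measure $\nu_y$ concentrates on at most two adjacent arcs, and so $\Phi(y)$ approaches $\partial P$. Hence $\Phi$ is a proper local diffeomorphism to the interior of $P$. It is therefore a covering map, and so a diffeomorphism.

For fixed $m$, the pairs $(c,I)$ in the lemma form a connected space, so the orientation can be checked on one pair. When the vectors and arcs are equally spaced, $\Phi$ commutes with rotation by $2\pi/m$. Then $D\Phi(0)$ is complex linear, and so preserves orientation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Part (1) is immediate from Lemma~\ref{lem:rkc}. For (2), note that $a(c,I)=2\pi\,\partial\Phi(0)$, and that $|\partial\Phi(0)|>|\bar\partial\Phi(0)|$ because $\Phi$ preserves orientation.

For (3), let $y(t)$ be the zero of $\Phi_{c(t),I}$. The vector $b$ does not change when $I$ is moved by an element of $G$, so we may assume that $y=0$ at the time in question. Implicit differentiation gives
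\[
y'=-D\Phi(0)^{-1}\sum_j\nu_0(I_j)\,c_j' .
\]
The gradient of $y\mapsto\nu_y(I_j)$ at $0$ has length at most $2$. It remains to bound $D\Phi(0)^{-1}$.

Consider all pairs $(c,I)$ with $c$ a $\delta$-star and $\Phi_{c,I}(0)=0$, where we now allow arcs of length zero. This set is compact, and $D\Phi_{c,I}(0)$ is continuous on it. Given such a pair, discard the arcs of length zero together with their vectors. This does not change $\Phi$. The origin is a positive combination of the remaining vectors, and no two of them are collinear, so at least three remain. By Lemma~\ref{lem:rkc}, $D\Phi(0)$ is invertible. Compactness now gives the bound.
\end{proof}

\section{Realization for fibers with a free circle action}\label{sec:positive}

We now prove Theorem~\ref{thm:extend}. After restating the realization problem on a covering space (Section~\ref{subsec:lift}), we triangulate the disk bundle bounded by $F$ and attach a vector to each vertex (Section~\ref{subsec:triangulate}). The simplices whose vectors form a star index the pieces of a space $\Omega$ of labeled subdivisions, on which $\Homeo^+(S^1)$ visibly acts. We show that $\Omega\cong G\times_KF$ in Section~\ref{subsec:omega} and draw the conclusions in Section~\ref{subsec:conclude}.

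\subsection{Realizations and automorphism groups}\label{subsec:lift}
Write $S_g=\Gamma\backslash\D$, where $\Gamma<G$ is a Fuchsian group. Let $\Aut^+(\Gamma)$ be the group of orientation-preserving automorphisms of $\Gamma$. We identify $\Gamma$ with the subgroup of inner automorphisms. By the Dehn--Nielsen--Baer theorem, $\Aut^+(\Gamma)/\Gamma=\Mod(S_g)$, and $\Aut^+(\Gamma)$ is the mapping class group $\Mod(S_g,z)$ of the surface with a marked point $z$ \cite[Chapter 8]{primer}.

For a bundle $\pi\colon M\to S_g$ with connected fiber, let $\tilde\pi\colon\wM\to\D$ be its pullback. This is a connected regular cover of $M$ with deck group $\Gamma$. The following observation is standard (compare \cite{CS,ACT}).

\begin{lemma}\label{lem:lift}
The group $\Mod(S_g)$ has a realization on $M$ if and only if the deck action of $\Gamma$ on $\wM$ extends to an action of $\Aut^+(\Gamma)$ by homeomorphisms.
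\end{lemma}

\begin{proof}
Let $h\in\Homeo(M)$ and $f\in\Homeo^+(S_g)$. Since $S_g$ is aspherical, $\pi h\simeq f\pi$ if and only if $h$ has a lift $\tilde h$ to $\wM$ satisfying $\tilde h\gamma\tilde h^{-1}=\varphi(\gamma)$ for all $\gamma\in\Gamma$, where $\varphi$ is some automorphism representing $[f]$. As $\Gamma$ has trivial center, there is then exactly one such lift for each $\varphi$ representing $[f]$. The lifts of a realization therefore form an action of $\Aut^+(\Gamma)$ extending the deck action. Conversely, any such action descends to a realization.
\end{proof}

\subsection{A triangulation of the disk bundle}\label{subsec:triangulate}
Let $F$ be as in Theorem~\ref{thm:extend}, and let $X=F/K$. Then $F$ is the unit circle bundle of a Hermitian line bundle $\pr\colon L\to X$. We choose $L$ so that rotation by $e^{i\theta}\in K$ acts on $F$ as multiplication by $e^{-i\theta}$. Let $E$ be the closed unit disk bundle of $L$. Fix Riemannian metrics on $X$ and $E$ and a unitary connection on $L$. For $w\in L$ and $x\in X$ close to $\pr(w)$, let $w(x)\in L_x$ be the parallel transport of $w$ along the shortest geodesic.

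Given a triangulation of $E$, we write $t_v\colon E\to[0,1]$ for the barycentric coordinate of a vertex $v$. A \emph{labeling} assigns a vector $z_v\in L_{\pr(v)}$ to each vertex. A simplex $\tau$ is \emph{essential} if, for some $x\in\pr(\tau)$, the convex hull of the vectors $z_v(x)$ with $v\in\tau$ contains $0$. A simplex with an essential face is essential.

The next lemma is a general position argument of the kind used in Thurston's jiggling lemma \cite{Thurston}.

\begin{lemma}\label{lem:triangulate}
There are constants $C,\delta>0$ such that, for every sufficiently large integer $k$, there is a labeled triangulation of $E$ with the following properties.
\begin{enumerate}
\item For each $x\in X$ there is exactly one point $s(x)\in E_x$ with $\sum_v t_v(s(x))\,z_v(x)=0$. The section $s$ is continuous.
\item Every essential simplex $\tau$ lies in the interior of $E$, its parametrization by barycentric coordinates is $(C/k)$-Lipschitz, and its vertices satisfy $C^{-1}\leq k|z_v|\leq C$.
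\item For every essential simplex $\tau$, there is a closed convex ball $B_\tau\subset X$ containing $\pr(\tau)$ such that the unit vectors $c_v(x)=z_v(x)/|z_v|$, for $v\in\tau$, form a $\delta$-star at every $x\in B_\tau$. In a suitable unitary trivialization over $B_\tau$, they are smooth $C$-Lipschitz functions of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth triangulation of $E$ and take its edgewise subdivision, in which each edge is cut into $k$ equal parts \cite{EG}. After rescaling by $k$, the new simplices have finitely many shapes in the original barycentric coordinates, independently of $k$. Thus they are parametrized by $O(1/k)$-Lipschitz maps, the functions $t_v$ are $O(k)$-Lipschitz, and each vertex has $O(1)$ neighbors. All implied constants in this proof are independent of $k$.

We will choose labels with $|z_v-v|\leq\eta/k$, where $\eta\in(0,1)$ is a small constant. We first check that (1) holds for any such choice. Fix $x\in X$. The map $w\mapsto w(x)$ is smooth near the fiber $E_x$, with derivatives bounded uniformly in $x$, and it is the identity on $E_x$. Its piecewise linear interpolant is $w\mapsto\sum_v t_v(w)\,v(x)$. By Taylor's theorem and the bound on shapes, the difference of these two maps has size $O(1/k^2)$ and Lipschitz constant $O(1/k)$. Replacing each $v$ by $z_v$ adds a term of size at most $\eta/k$ and Lipschitz constant $O(\eta)$. We may therefore fix $\eta$ so that, for all large $k$, the map
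\[
w\longmapsto w-\sum_v t_v(w)\,z_v(x)
\]
is a $\frac12$-Lipschitz self-map of the disk $E_x$. Its unique fixed point is $s(x)$, and this point depends continuously on $x$.

For any simplex $\tau$ and any $x\in\pr(\tau)$, the vectors $z_v(x)$ with $v\in\tau$ lie within $O(1/k)$ of one another. So there is a constant $C_1$, independent of the labels, such that every vertex of an essential simplex satisfies $|v|\leq C_1/k$. Call a vertex \emph{low} if it satisfies this inequality. Put $z_v=v$ for all other vertices.

We label the low vertices one at a time. If $v$ is low, the disk of radius $\eta/k$ about $v$ in its fiber contains a disk of radius $\eta/(4k)$ whose points have norm between $\eta/(2k)$ and $(C_1+1)/k$. The smaller disk subtends an angle at the origin that is bounded below independently of $k$. Since $v$ has $O(1)$ neighbors, there is a constant $\delta>0$ for which we can pick $z_v$ in the smaller disk so that $\R z_v$ makes an angle of at least $2\delta$ with $\R z_u(\pr(v))$ for every low neighbor $u$ that is already labeled. Property (2) now holds.

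For an essential simplex $\tau$, let $B_\tau$ be a ball of radius $O(1/k)$ containing $\pr(\tau)$. It is convex for large $k$. Trivialize $L$ over it by radial parallel transport. The functions $c_v$ are then $O(1)$-Lipschitz, so the angles between them vary by $O(1/k)$ on $B_\tau$. For large $k$, the lines $\R c_v(x)$ therefore make angles of at least $\delta$ throughout $B_\tau$. In particular, the origin never lies on a segment joining two of the $c_v(x)$. It lies in their convex hull for one $x\in B_\tau$, and hence for all. This proves (3).
\end{proof}

From now on we fix a labeled triangulation as in Lemma~\ref{lem:triangulate}, with $k$ large. By (3), the vectors $c_v(x)$ put a cyclic order on the vertices of each essential simplex, and this order does not depend on $x$. It restricts to the cyclic order of each essential face. Let $U\subset E$ be the union of the relative interiors of the essential simplices. This is an open subset of the interior of $E$, and it contains $s(X)$.

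\subsection{The space of labeled subdivisions}\label{subsec:omega}
Let $\Omega$ be the set of pairs $\omega=(\tau,I)$, where $\tau$ is an essential simplex and $I=(I_v)_{v\in\tau}$ is a subdivision of $S^1$ whose arcs occur in the cyclic order of the vertices of $\tau$. We view $\omega$ as a step function from $S^1$ to the vertex set. The distance between two points of $\Omega$ is the length of the set on which these functions differ. Thus arcs can shrink away in a limit, provided that the surviving vertices span an essential face.

The group $\Homeo^+(S^1)$ acts on $\Omega$ by
\[
h\cdot(\tau,(I_v))=(\tau,(hI_v)).
\]
The action is continuous, because the number of arcs is bounded and homeomorphisms of $S^1$ are uniformly continuous. The subgroup $G$ acts freely, since every subdivision in $\Omega$ has at least three endpoints. The same mechanism makes $\Homeo^+(S^1)$ act on the geometric realization of a cyclic set (see Drinfeld \cite{Drinfeld}).

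For $\omega=(\tau,I)$, let $e(\omega)\in U$ be the point of $\tau$ whose barycentric coordinates are proportional to $\nu_0(I_v)/|z_v|$, and let $x(\omega)=\pr(e(\omega))$. Define
\[
\Omega_0=\Big\{\omega\in\Omega \;\Big|\; \sum_v\nu_0(I_v)\,c_v(x(\omega))=0\Big\}.
\]
By Lemma~\ref{lem:triangulate}(1), we have $\Omega_0=e^{-1}(s(X))$.

\begin{lemma}\label{lem:manifold}
The space $\Omega$ is a manifold without boundary of dimension $\dim F+2$, and $\Omega_0$ is $K$-equivariantly homeomorphic to $F$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:balance}(2), the vector
\[
a(\omega)=\sum_v c_v(x(\omega))\int_{I_v}e^{-i\theta}\,d\theta\ \in L_{x(\omega)}
\]
is nonzero. Rotating $\omega$ by $e^{i\theta}$ multiplies it by $e^{-i\theta}$. We thus have a continuous $K$-equivariant map
\[
\Psi\colon\Omega\to(\pr^*F)|_U,\qquad \Psi(\omega)=\big(e(\omega),\,a(\omega)/|a(\omega)|\big).
\]
A point of $U$ determines an essential simplex and the lengths of the arcs, so it determines a point of $\Omega$ up to a unique rotation. Hence $\Psi$ is a bijection.

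Suppose that $e(\omega_j)$ converges to a point of $U$. After passing to a subsequence, the simplex of $\omega_j$ is constant and the endpoints of its arcs converge. The arcs with positive limiting length correspond to the vertices of the open simplex containing the limit of $e(\omega_j)$. That simplex is essential, so the subsequence converges in $\Omega$. It follows that $\Psi$ is a homeomorphism.

So $\Omega$ is a circle bundle over the manifold $U$, which has dimension $\dim F+1$. The part of this bundle over $s(X)$ is $F$.
\end{proof}

\begin{lemma}\label{lem:slice}
If $k$ is sufficiently large, then every $G$-orbit in $\Omega$ meets $\Omega_0$ in exactly one $K$-orbit.
\end{lemma}

\begin{proof}
Fix $\omega=(\tau,I)$. For a probability vector $\lambda=(\lambda_v)_{v\in\tau}$, let $\xi(\lambda)\in B_\tau$ be the projection to $X$ of the point of $\tau$ with barycentric coordinates proportional to $\lambda_v/|z_v|$. By Lemma~\ref{lem:triangulate}(2), the map $\xi$ is $O(1/k)$-Lipschitz.

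The $K$-orbits in $G\omega$ correspond to the points of $\D$, with $Kh\omega$ corresponding to $y=h^{-1}(0)$. The arcs of $h\omega$ have normalized lengths $\lambda(y)=(\nu_y(I_v))_v$. So the orbit corresponding to $y$ lies in $\Omega_0$ if and only if
\[
\Phi_{c(x),I}(y)=0,\qquad\text{where } x=\xi(\lambda(y)) \text{ and } c(x)=(c_v(x))_{v\in\tau}.
\]
By Proposition~\ref{prop:balance}(1), the solutions $y$ are in bijection with the fixed points of
\[
T\colon B_\tau\to B_\tau,\qquad T(x)=\xi\big(b(c(x),I)\big).
\]
Proposition~\ref{prop:balance}(3) and Lemma~\ref{lem:triangulate}(3) show that $x\mapsto b(c(x),I)$ is Lipschitz, with a constant that does not depend on $k$ or $\omega$. Hence $T$ is $O(1/k)$-Lipschitz, uniformly in $\omega$. For large $k$ it is a contraction, and so it has exactly one fixed point.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:extend} and Theorem~\ref{thm:spheres}(1)}\label{subsec:conclude}

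\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Consider the continuous $G$-equivariant map $G\times_K\Omega_0\to\Omega$ given by $[h,\omega]\mapsto h\omega$. It is a bijection, by Lemma~\ref{lem:slice} and the freeness of the $G$-action. By Lemma~\ref{lem:manifold}, its source is $G\times_KF$ and its target is a manifold of the same dimension. Invariance of domain shows that it is a homeomorphism. The action of $\Homeo^+(S^1)$ on $\Omega$ is the desired extension.

By a classical theorem of Nielsen, the action of $\Gamma$ on $S^1$ extends to a homomorphism $\Aut^+(\Gamma)\to\Homeo^+(S^1)$ \cite[Section 8.2]{primer}. Composing, we obtain an action of $\Aut^+(\Gamma)$ on $G\times_KF$ that extends the action of $\Gamma$. For $M=US_g\times_KF=\Gamma\backslash G\times_KF$, we have $\wM=G\times_KF$. Lemma~\ref{lem:lift} now gives a realization on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}(1)]
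For odd $n$, the Hopf action of $K$ on $S^n$ is free and comes from a homomorphism $K\to\SO(n+1)$. Principal $\SO(n+1)$-bundles over $S_g$ are classified by $\pi_1(\SO(n+1))$, which is $\Z/2$ for $n\geq2$. The Euler number $2-2g$ of $US_g$ is even, so the associated $\SO(n+1)$-bundle is trivial. Hence $US_g\times_KS^n$ is isomorphic to $S_g\times S^n$ as a bundle over $S_g$, and Theorem~\ref{thm:extend} applies.
\end{proof}

\section{Non-realization for fibers of nonzero Euler characteristic}\label{sec:negative}

It remains to prove Theorem~\ref{thm:euler}. Theorem~\ref{thm:spheres}(2) is the case $F=S^n$ with $n$ even. Following Chen--Salter \cite{CS}, we find a point of $\wM$ that is fixed by an element of finite order. We then show that its stabilizer contains a nontrivial deck transformation, which is impossible.

We use the following facts from Smith theory (see \cite[Section III.7]{Bredon1} and \cite[Section V.16]{Bredon2}). Let $p$ be a prime, and let a finite $p$-group act on a topological $d$-manifold $Y$ without boundary whose total mod $p$ Betti number is at most $B$. Then the fixed set has at most $B$ components, and each is a mod $p$ cohomology manifold of dimension at most $d$. Moreover, if one connected mod $p$ cohomology manifold is a proper closed subset of another, then it has smaller dimension.

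\begin{lemma}\label{lem:smith}
Let $Y$ be as above, and let $k>B(B+1)^d$. For any action of $\Z/p^k$ on $Y$, there is a nontrivial element $\beta\in\Z/p^k$ with $\Fix(\beta)=\Fix(\beta^p)$.
\end{lemma}

\begin{proof}
For the fixed set $Z$ of a subgroup, let $w(Z)$ be the sum of $(B+1)^{\dim Z_0}$ over the components $Z_0$ of $Z$. Then $0\leq w(Z)\leq B(B+1)^d$. Suppose that $Z\subsetneq Z'$ are two such fixed sets. Each component of $Z'$ either is a component of $Z$, or contains at most $B$ components of $Z$, all of smaller dimension. Therefore $w(Z)<w(Z')$. If $\sigma$ generates $\Z/p^k$, it follows that the $k$ inclusions
\[
\Fix(\sigma)\subseteq\Fix(\sigma^p)\subseteq\cdots\subseteq\Fix(\sigma^{p^k})
\]
cannot all be strict.
\end{proof}

Next we construct the element of finite order. Let $\alpha$ be a homeomorphism of $S_g$ of order $N$ that fixes $z$. Call a compact connected subsurface $W$ \emph{displaced} if it has genus at least three and its $N$ translates under $\langle\alpha\rangle$ are pairwise disjoint. Such a subsurface misses $z$.

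\begin{lemma}\label{lem:twists}
Let $N\geq3$ and $g\geq N^2+4N$. There is an orientation-preserving diffeomorphism $\alpha$ of $S_g$ of order $N$, fixing a point $z$, with the following property. The subgroup of $\Mod(S_g,z)$ generated by Dehn twists about curves in displaced subsurfaces contains a nontrivial element of $\Gamma$.
\end{lemma}

\begin{proof}
Choose $r\in\{1,\ldots,N\}$ with $r\equiv-g\pmod N$. Then $g=Ng'+r(N-1)$ for some $g'\geq4$. Let $O$ be a closed oriented surface of genus $g'$. In $O$, choose a nonseparating annulus $Q=(\R/2\pi\Z)\times[-2,2]$ and a disjoint subsurface $V$ of genus three with one boundary component. Let $\bar c$ and $\bar d$ be the graphs of $\sin$ and $-\sin$ in $Q$. They cross twice and bound two bigons. Put a point $\bar z$ in the bigon over $(0,\pi)$ and a point $\bar z'$ in the other one. Choose $2r$ further points outside $Q\cup V$.

\pit{The branched cover} Take a $\Z/N$-cover of $O$ branched over these $2r+2$ points, with the following monodromy. It is $+1$ around $r+1$ of the points, including $\bar z$ and $\bar z'$, and $-1$ around the others. It vanishes on $\bar c$ and on all loops in $V$. It then also vanishes on $\bar d$, since $\bar c-\bar d$ is homologous to the difference of the loops around $\bar z$ and $\bar z'$, up to sign. By the Riemann--Hurwitz formula, the cover has genus $Ng'+r(N-1)=g$. Identify it with $S_g$, let $\alpha$ generate the deck group, and let $z$ and $z'$ be the points over $\bar z$ and $\bar z'$.

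Join $\bar c$ to $V$ by an arc. The monodromy vanishes on a regular neighborhood of the union, so each lift of $\bar c$ lies in a displaced subsurface. The same holds for $\bar d$.

\pit{Two chains of curves} Let $\widehat Q$ be the preimage of $Q$. Each boundary circle of $Q$ has monodromy $\pm1$, so $\widehat Q$ has two boundary circles, $\delta_+$ over the top and $\delta_-$ over the bottom. They are essential and not isotopic to each other in $S_g$, because $\widehat Q$ and its complement are connected and have positive genus.

The bigon around $\bar z$ lifts to a $2N$-gon around $z$. Its sides lie on the $2N$ distinct lifts of $\bar c$ and $\bar d$, and its corners account for all of their intersection points. Thus these lifts form a cycle in which consecutive curves cross once and all other pairs are disjoint. They cut $\widehat Q$ into a polygon around $z$, a polygon around $z'$, and collars of $\delta_+$ and $\delta_-$.

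Deleting one curve from the cycle leaves a chain of $2N-1$ curves. If we delete a lift of $\bar c$, the polygon around $z$ merges with the collar of $\delta_+$, and the polygon around $z'$ merges with the collar of $\delta_-$. Up to isotopy in $S_g\setminus\{z\}$, a regular neighborhood of this chain therefore has boundary $\delta_+'\cup\delta_-$, where $\delta_+'$ and $\delta_+$ cobound an annulus containing $z$. If we delete a lift of $\bar d$, we get $\delta_+\cup\delta_-'$ instead, where $\delta_-'$ and $\delta_-$ cobound an annulus containing $z$.

The chain relation \cite[Proposition 4.12]{primer} states that, for a chain $e_1,\ldots,e_m$ with $m$ odd, $(T_{e_1}\cdots T_{e_m})^{m+1}$ is the product of the twists about the two boundary curves of a regular neighborhood. So our subgroup contains both $T_{\delta_+'}T_{\delta_-}$ and $T_{\delta_+}T_{\delta_-'}$. These multitwists are equal in $\Mod(S_g)$. They are distinct in $\Mod(S_g,z)$, since $\delta_+'$ is isotopic in $S_g\setminus\{z\}$ to neither $\delta_+$ nor $\delta_-'$. Their quotient is a nontrivial element of $\Gamma$.
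\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Let $F'$ be $F$ if $\partial F$ is empty, and the double of $F$ otherwise. Let $B$ bound the total Betti numbers of $F$ and $F'$ over all fields. Choose distinct primes $p,q>B+1$ and an integer $k>B(B+1)^{\dim F+2}$. Set
\[
N=p^kq^k\qquad\text{and}\qquad g_0(F)=N^2+4N.
\]
Suppose that $g\geq g_0(F)$ and that $\Mod(S_g)$ has a realization on an $F$-bundle $M$. By Lemma~\ref{lem:lift}, the group $\Mod(S_g,z)=\Aut^+(\Gamma)$ acts on $\wM\cong\D\times F$, with $\Gamma$ acting freely. Let $\alpha$ be as in Lemma~\ref{lem:twists}. We choose the hyperbolic metric on $S_g$ to be $\alpha$-invariant, with $0\in\D$ lying over $z$. As an automorphism of $\Gamma$, the element $\alpha$ is then conjugation by a rotation $R\in K$ of order $N$.

\p{Finding a fixed point} The two maps $\tilde\pi\circ\alpha$ and $R\circ\tilde\pi$ from $\wM$ to $\D$ are equivariant with respect to the same automorphism of $\Gamma$. Since $M$ is compact, the hyperbolic distance between them is bounded by some constant $C$. Let $\Delta\subset\D$ be a closed disk about $0$, so large that for every $y\in\partial\Delta$ the point $Ry$ is farther than $C$ from the radial ray through $y$. Let $\kappa\colon\D\times F\to\Delta\times F$ be the radial retraction.

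A rational matrix of prime order $\ell$ has size at least $\ell-1$. By our choice of $p$ and $q$, the element $\alpha$ therefore acts trivially on $H_*(\wM;\mathbb{Q})$. So the self-map $\kappa\circ\alpha$ of $\Delta\times F$ has Lefschetz number $\chi(F)\neq0$, and it has a fixed point $x$. If $\alpha(x)$ were outside $\Delta\times F$, then $\tilde\pi(x)$ would lie on $\partial\Delta$ and $\tilde\pi(\alpha(x))$ would lie on the ray through it. Our choice of $\Delta$ excludes this. Hence $\alpha(x)=x$.

\p{Enlarging the stabilizer} Apply Lemma~\ref{lem:smith} to the subgroups of $\langle\alpha\rangle$ of orders $p^k$ and $q^k$. If $F$ has boundary, we apply it to the doubled action on $\D\times F'$ and then restrict to $\wM$. We obtain nontrivial elements $\beta,\gamma\in\langle\alpha\rangle$, of $p$-power and $q$-power order respectively, such that
\[
\Fix(\beta)=\Fix(\beta^p)\qquad\text{and}\qquad\Fix(\gamma)=\Fix(\gamma^q)
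\]
in $\wM$. Both sets contain $x$.

Let $W$ be a displaced subsurface, and let $\Mod(W)$ be its mapping class group relative to the boundary. For $\phi\in\Mod(W)$, define
\[
\hat\phi=\prod_{\sigma\in\langle\beta^p\rangle}\sigma\phi\sigma^{-1}\ \in\Mod(S_g,z).
\]
The factors have disjoint supports, so $\hat\phi$ commutes with $\beta^p$. It therefore preserves $\Fix(\beta^p)=\Fix(\beta)$, and so $\hat\phi\beta\hat\phi^{-1}$ fixes this set pointwise. Consequently
\[
u_\phi=\hat\phi\,\beta\,\hat\phi^{-1}\beta^{-1}
\]
fixes $x$. As a mapping class, $u_\phi$ is supported on the translates of $W$ under $\langle\beta\rangle$, and it preserves each of them. It restricts to $\phi$ on $W$, because $\beta\notin\langle\beta^p\rangle$.

In the same way, each $\psi\in\Mod(W)$ gives an element $v_\psi$ that fixes $x$, is supported on the translates of $W$ under $\langle\gamma\rangle$, and restricts to $\psi$ on $W$. Since $\langle\beta\rangle\cap\langle\gamma\rangle$ is trivial, the two supports have only $W$ in common. Therefore
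\[
[u_\phi,v_\psi]=[\phi,\psi].
\]
The group $\Mod(W)$ is perfect, because $W$ has genus at least three \cite[Section 5.1]{primer}. So the image of $\Mod(W)$ in $\Mod(S_g,z)$ fixes $x$.

\medskip\noindent We have shown that $x$ is fixed by the Dehn twist about every curve in every displaced subsurface. By Lemma~\ref{lem:twists}, it is fixed by a nontrivial element of $\Gamma$. This contradicts the freeness of the deck action.
\end{proof}

\pit{Comparison with the argument of Chen and Salter} The plan of producing a point fixed by a deck transformation, using the centralizers of two powers of one torsion element, is due to Chen--Salter \cite{CS}. Al Beaini--Chen--Tshishiku \cite{ACT} carried it out for circle bundles. In those settings the fixed sets are points or circles, so the two powers can be shown to have the same fixed set, and both centralizers preserve it.

For a general fiber, the fixed sets of elements of coprime orders need not agree, and we cannot identify them. We use only that they share the point $x$, which is where $\chi(F)\neq0$ enters. Lemma~\ref{lem:smith} then provides mapping classes that fix each set pointwise, and commutators of these isolate individual Dehn twists. In the actions of Theorem~\ref{thm:extend}, the rotation $\alpha$ acts freely on $\wM$, so there is no such point $x$.

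\end{document}
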